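\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cutm}{\delta_\square}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ad}{ad}

\title{Approximating cospectral and quantum isomorphic graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

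\begin{document}

\begin{abstract}
Hladk\'y and Hng [\emph{Approximating fractionally isomorphic graphons, European J. Combin. 113 (2023)}] showed that fractionally isomorphic graphons are limits of fractionally isomorphic graphs. We settle the same question for cospectrality and for quantum isomorphism. Two graphons are limits of cospectral graphs if and only if they have the same spectrum and the same edge density. This solves a problem of Hladk\'y, I\v{l}kovi\v{c}, Le\'on and Shu. The approximating graphs have integer eigenvalues, and they can also be made to inherit cospectrality of complements, fractional isomorphism or regularity from the graphons. In contrast, we construct two graphons which have the same density of every planar graph but are not limits of quantum isomorphic graphs.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Several central equivalence relations on graphs can be described by counting homomorphisms. Two graphs of the same order receive equally many homomorphisms
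\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} from every graph if and only if they are isomorphic (see~\cite{LovaszBook}),
\item\label{E2} from every tree if and only if they are fractionally isomorphic~\cite{Dvorak,DGR},
\item\label{E3} from every cycle if and only if they are \emph{cospectral}, that is, their adjacency matrices have the same eigenvalues with the same multiplicities, and
\item\label{E4} from every planar graph if and only if they are quantum isomorphic~\cite{MR}.
\end{enumerate}
If we replace counts by densities, each of these relations makes sense for graphons. Densities are continuous in the cut distance $\cutm$, so limits of equivalent graphs are equivalent graphons. This paper is about the converse. Given equivalent graphons $U$ and $W$, are there graphs $G_n\to U$ and $H_n\to W$ such that $G_n$ is equivalent to $H_n$ for every $n$?

For~\ref{E1} we may take $G_n=H_n$. For~\ref{E2} the question was raised by Greb\'ik and Rocha~\cite{GR}, and Hladk\'y and Hng~\cite{HH} answered it positively. Hladk\'y, I\v{l}kovi\v{c}, Le\'on and Shu~\cite{HILS} then put the four relations side by side and studied~\ref{E3}. They found an obstruction. The spectrum of a graph determines its number of edges, but the spectrum of a graphon does not determine its edge density: compare the constant $\frac12$ with the indicator of $[0,\frac12]^2$. They asked whether there is any other obstruction.

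\begin{question}[Problem~4.4 in~\cite{HILS}]\label{qu:main}
Can two cospectral graphons of the same edge density fail to be limits of cospectral graphs?
\end{question}

The method of~\cite{HH} is to sample random graphs and then repair their degrees, which is a linear problem. Cospectrality instead requires two lists of algebraic integers to coincide exactly. It is regarded as a rare phenomenon~\cite{vDH}, and standard constructions such as Godsil--McKay switching~\cite{GM} need graphs with special structure.

Our main result shows that edge density is nevertheless the only obstruction. As in~\cite{HH}, we treat an arbitrary family of graphons at once. We can also preserve further homomorphism counts along with the spectrum.

\begin{theorem}\label{thm:main}
Let $\ct$ be $\{K_2\}$, the class of all paths, or the class of all trees. For every $\eps>0$ there is $n_0\in\N$ with the following property. Let $n\ge n_0$, and let $\cu$ be a family of cospectral graphons which agree on the density of each $F\in\ct$. Then there are graphs $\{H_U\}_{U\in\cu}$ on vertex set $[n]$ such that
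\begin{enumerate}[label=(\roman*)]
\item $\cutm(U,H_U)\le\eps$ for each $U\in\cu$,
\item the graphs $H_U$ are cospectral and their eigenvalues are integers, and
\item for each $F\in\ct$, the number $\hom(F,H_U)$ does not depend on $U$.
\end{enumerate}
\end{theorem}

The case $\ct=\{K_2\}$ answers Question~\ref{qu:main}. For paths, we obtain cospectral graphs whose complements are cospectral too. For trees, we obtain graphs which are both cospectral and fractionally isomorphic. Applied to a single graphon, the theorem says that graphs with integer eigenvalues are dense in the space of graphons.

Call a graphon \emph{regular} if its degree function is almost everywhere constant. Our construction preserves this property.

\begin{theorem}\label{thm:regular}
Let $\eps>0$ and let $\cu$ be a family of cospectral regular graphons. There is $n_1\in\N$ such that for each positive multiple $n$ of $n_1$ there are cospectral regular graphs $\{H_U\}_{U\in\cu}$ on $[n]$ with $\cutm(U,H_U)\le\eps$ for each $U\in\cu$.
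\end{theorem}

Theorem~\ref{thm:main} implies that, at the scale of the cut distance, the exact spectrum of a graph carries no more information than a coarse approximation of it together with the edge density. The first two parts of the next corollary make this precise. The third part treats the \emph{Seidel matrix}, which has zero diagonal, $-1$ on edges and $1$ on non-edges.

\begin{corollary}\label{cor}
\begin{enumerate}[label=(\alph*)]
\item\label{cor:a} For every $\eps>0$ there are $\delta>0$ and $n_0\in\N$ such that the following holds for $n\ge n_0$. Suppose that $n$-vertex graphs $G$ and $G'$ satisfy $|e(G)-e(G')|\le\delta n^2$, and that for each $j$ their $j$-th largest eigenvalues differ by at most $\delta n$. Then there are cospectral $n$-vertex graphs $H$ and $H'$ with $\cutm(G,H)\le\eps$ and $\cutm(G',H')\le\eps$.
\item\label{cor:b} Let $f$ be a $\cutm$-continuous real function on graphons. The maximum of $|f(G)-f(H)|$ over cospectral $n$-vertex graphs $G$ and $H$ tends to $0$ as $n\to\infty$ if and only if $f$ is a uniform limit of polynomials in the edge density and the cycle densities.
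\item\label{cor:c} Graphons $U$ and $W$ are limits of graphs with cospectral Seidel matrices if and only if the kernels $1-2U$ and $1-2W$ are cospectral.
\end{enumerate}
\end{corollary}

For the remaining relation~\ref{E4}, the answer turns out to be negative.

\begin{theorem}\label{thm:quantum}
There are graphons $U_0$ and $U_1$ and a number $\eps>0$ such that $t(F,U_0)=t(F,U_1)$ for every planar graph $F$, but no quantum isomorphic graphs $G$ and $H$ satisfy $\cutm(U_0,G)\le\eps$ and $\cutm(U_1,H)\le\eps$.
\end{theorem}

Thus the approximation question is now decided for each of \ref{E1}--\ref{E4}. Our proof gives no explicit bound on $n_0$, and it does not cover the Laplacian spectrum of irregular graphs.

Section~\ref{ssec:idea} outlines the arguments and Section~\ref{sec:prel} collects the background. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, Theorem~\ref{thm:regular} and Corollary~\ref{cor} in Section~\ref{sec:regular}, and Theorem~\ref{thm:quantum} in Section~\ref{sec:quantum}.

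\subsection{Proof idea}\label{ssec:idea}

We describe the proof of Theorem~\ref{thm:main} backwards. The last step turns a weighted graph $B$ with rational weights into a graph. Random rounding would create many small eigenvalues over which we have no control. We use explicit designs instead, chosen so that every new eigenvalue equals $\theta$ or $-\theta$ for one small number $\theta$ (Lemma~\ref{lem:round}). The multiplicity of these eigenvalues is determined by $\int B(1-B)$, and hence by the edge density and the spectrum of $B$. This is where edge density enters.

It therefore suffices to find cospectral weighted graphs. After moving the values of the graphons away from $0$ and $1$, we discretize them. The large eigenvalues have bounded eigenfunctions, so we can make them agree by a uniformly small perturbation (Lemma~\ref{lem:model}).

The main difficulty lies in the remaining eigenvalues. They form a tail which is small in $\ell^2$ but possibly huge in $\ell^1$, and adjusting them could push the weights far outside $[0,1]$. So we leave them alone and add new eigenvalues until the spectra agree (Lemma~\ref{lem:tails}). The new eigenvalues come in quadruples of sum zero. A prefix-free code lets us place these quadruples on disjoint sets of pairs, so that the change in the weights is bounded in terms of the $\ell^2$-norm of the tails alone.

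For Theorem~\ref{thm:quantum} we encode a system of equations over the circle group in a pair of graphons. Their planar densities agree if the system can be solved in some noncommutative group. A quantum isomorphism between nearby finite graphs yields a solution, up to scalars, in which all unknowns have finite order. We design a system for which the first kind of solution exists and the second does not.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

We put $[n]=\{1,\dots,n\}$. Finite sets always carry the uniform probability measure. In multisets of real numbers we ignore zeros. We write $\sigma\uplus\tau$ for the union in which multiplicities add, and $\norm{\tau}=(\sum_{\lambda\in\tau}\lambda^2)^{1/2}$. For functions $f$ and $g$ we put $(f\otimes g)(x,y)=f(x)g(y)$. A function is \emph{rational} if all its values are rational.

\subsection{Tools}

\begin{fact}\label{fact:rational}
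Every orthonormal basis of $\R^N$ is a limit of orthonormal bases contained in $\Q^N$, and those members which already lie in $\Q^N$ may be kept fixed. In particular, every real symmetric matrix is a limit of rational symmetric matrices with rational eigenvalues.
\end{fact}
\begin{proof}
Every orthogonal matrix is a product of reflections, and the reflection along a rational vector is rational. So rational orthogonal matrices are dense in the orthogonal group. If $m$ members of the basis are rational, a product of rational reflections takes them to the first $m$ standard basis vectors, and we use density in dimension $N-m$.
\end{proof}

\begin{fact}[Kraft]\label{fact:kraft}
If integers $h_1,\dots,h_r\ge0$ satisfy $\sum_t 9^{-h_t}\le1$, then there are words of lengths $h_1,\dots,h_r$ over a nine-letter alphabet, none of which is a prefix of another.
\end{fact}

\begin{theorem}[Higman--Neumann--Neumann~\cite{HNN}]\label{thm:hnn}
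Let $\theta$ be an automorphism of a subgroup $D$ of a group $\Gamma$. Then $\Gamma$ embeds in a group generated by $\Gamma$ and an element $\alpha$ such that $\alpha x\alpha^{-1}=\theta(x)$ for all $x\in D$.
\end{theorem}

\subsection{Graphons and their spectra}

We refer to~\cite{LovaszBook} for the cut norm $\norm{\cdot}_\square$, the cut distance $\cutm$ and the densities $t(F,\cdot)$. A \emph{kernel} on a standard probability space $(\Omega,\pi)$ is a bounded symmetric measurable function $\Omega^2\to\R$, and a \emph{graphon} is a kernel with values in $[0,1]$. We identify a kernel on $\Omega$ with the kernel on $\Omega\times\Lambda$ which ignores the second coordinate. In particular, $\Omega$ may be assumed atomless whenever convenient. A graph is viewed as a graphon on its vertex set. Graphons form a compact space under $\cutm$.

Let $T_K$ be the integral operator of a kernel $K$ on $L^2(\Omega)$, and let $\spec K$ be the multiset of its nonzero eigenvalues. For an $n$-vertex graph, these are the nonzero adjacency eigenvalues divided by $n$. Kernels are \emph{cospectral} if they have the same spectrum in this sense. We use the following standard properties, for which see~\cite[Chapters~7 and~8]{LovaszBook} and~\cite{HILS}.
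\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} We have $\norm{\spec K}=\norm{K}_2$. For $\ell\ge3$ we have $t(C_\ell,K)=\sum_{\lambda\in\spec K}\lambda^\ell$, and these numbers determine $\spec K$.
\item\label{S2} If $K_n\to K$ in $L^2$, $\beta>0$ and $\pm\beta\notin\spec K$, then the eigenvalues of $K_n$ of modulus greater than $\beta$ converge, with multiplicities, to those of $K$.
\item\label{S3} For a graphon $U$ we have $\norm{T_Uf}_\infty\le\norm f_2$. So a unit eigenfunction with eigenvalue $\lambda\neq0$ is bounded by $1/|\lambda|$.
\item\label{S4} If $|K|\le1$, then $\norm{K}_\square\le\norm{T_K}\le(4\norm K_\square)^{1/4}$.
\item\label{S5} If $T_K$ and $T_L$ have orthogonal ranges, then $\spec(K+L)=\spec K\uplus\spec L$.
\item\label{S6} Shrinking a graphon onto a set of measure $\alpha$, with value $0$ elsewhere, multiplies its eigenvalues by $\alpha$ and its edge density by $\alpha^2$. It moves the graphon by at most $2(1-\alpha)$ in the cut distance.
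\end{enumerate}

\subsection{Tree densities}

The next fact follows by integrating out the leaves of a tree one at a time.

\begin{fact}\label{fact:trees}
Let $A$ be a kernel on $\Omega$, let $B$ be a kernel on $\Omega\times\Lambda$, and let $a\in\R$. Suppose that $T_Bf=aT_Af$ for every $f$ which depends only on the first coordinate. Then $t(F,B)=a^{e(F)}t(F,A)$ for every tree $F$.
\end{fact}

We also need the structure of fractionally isomorphic graphons.

\begin{theorem}[{\cite[Theorem~1.2 and Claim~5.7]{GR}}]\label{thm:GR}
Let $U_1,\dots,U_k$ be graphons on $\Omega_1,\dots,\Omega_k$ with the same tree densities. Then there are a graphon $S$ on a standard probability space $X$ and measure-preserving maps $\psi_i\colon\Omega_i\to X$ such that the conditional expectation of $U_i(x,y)$ given $x$ and $\psi_i(y)$ is $S^{\psi_i}(x,y):=S(\psi_i(x),\psi_i(y))$.
\end{theorem}

After multiplying all the spaces by $[0,1]$, we may take $X=[0,1]$ with the Lebesgue measure.

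\subsection{Quantum isomorphism}\label{ssec:qi}

Graphs $G$ and $H$ with adjacency matrices $A_G$ and $A_H$ are \emph{quantum isomorphic} if there is a matrix $u=(u_{xy})_{x\in V(H),y\in V(G)}$ of projections in a nonzero unital $C^*$-algebra $\mathcal A$, with all row and column sums equal to $1$, such that $A_Hu=uA_G$ (see~\cite{AMR,MR}). Projections with sum $1$ are mutually orthogonal. Hence $(\Phi f)(x)=\sum_yu_{xy}f(y)$ defines a unital $*$-homomorphism $\Phi\colon\mathbb C^{V(G)}\to\mathcal A^{V(H)}$, and
\begin{equation}\label{eq:Phi}
\Phi(A_Gf)=A_H\Phi f\qquad\text{and}\qquad\sum_{x}(\Phi f)(x)=\sum_y f(y)\cdot1\;.
\end{equation}

\section{Main lemmas and proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix one of the three classes $\ct$. Our first lemma provides rational weighted graphs whose spectra differ only in small tails. It is important that $c$ is chosen before $\delta$.

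\begin{lemma}\label{lem:model}
Let $U_1,\dots,U_k$ be nonzero cospectral graphons which agree on the density of each $F\in\ct$, and let $\eta\in(0,1)$. Then there is $c\in(0,\eta)$ such that for every $\delta>0$ there are rational graphons $A_1,\dots,A_k$ on a finite set, with values in $[c,1-c]$, for which the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} We have $\cutm(U_i,A_i)\le\eta$.
\item\label{A2} We have $\spec A_i=\sigma\uplus\tau_i$, where $\sigma$ and $\tau_i$ consist of rational numbers, $\sigma$ does not depend on $i$, and $\norm{\tau_i}\le\delta$.
\item\label{A3} If $\ct\neq\{K_2\}$, then $A_1,\dots,A_k$ agree on the density of each $F\in\ct$.
\end{enumerate}
\end{lemma}

The second lemma removes the discrepancy between the tails.

\begin{lemma}\label{lem:tails}
Let $A_1,\dots,A_k$ be rational graphons on a finite set, with values in $[c,1-c]$, which satisfy~\ref{A2} with $\delta=c/(12\sqrt k)$. Let $s$ be a positive multiple of $4$. Then there are rational graphons $B_1,\dots,B_k$ on finite sets, vanishing on the diagonal, for which the following hold.
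\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} We have $\cutm(A_i,B_i)\le c+1/s$.
\item\label{B2} The graphons $B_i$ are cospectral and their eigenvalues are rational.
\item\label{B3} We have $t(F,B_i)=(1-1/s)^{e(F)}t(F,A_i)$ for every tree $F$.
\end{enumerate}
\end{lemma}

The third lemma removes the weights.

\begin{lemma}\label{lem:round}
Let $q\ge2$ be an integer. Let $B$ be a graphon on $[N]$ which vanishes on the diagonal and whose values are multiples of $1/q$. Put $\theta=1/(Nq(q-1))$. Then there is a graph $G$ for which the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} We have $\cutm(B,G)\le\theta$.
\item\label{G2} The multiset $\spec G$ arises from $\spec B$ by adding $\theta$ and $-\theta$, each with multiplicity $(\norm B_1-\norm B_2^2)/(2\theta^2)$.
\item\label{G3} We have $t(F,G)=t(F,B)$ for every tree $F$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
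We may assume that $\eps<1$. We first treat a finite family $U_1,\dots,U_k$, and allow $n_0$ to depend on it. Let $p$ be the common edge density. If $p=0$ we take edgeless graphs, so assume that $p>0$ and put $\eta=\eps p/100$.

Lemmas~\ref{lem:model} and~\ref{lem:tails}, with $s\ge1/\eta$, give graphons $B_i$ with $\cutm(U_i,B_i)\le3\eta$. Their edge densities $p_i$ are rational and lie within $3\eta$ of $p$. To make them equal, put $\alpha_i=\min_jp_j/p_i$ and $\alpha=\min_i\alpha_i$, so that $\alpha\ge1-6\eta/p$. Multiply $B_i$ by $\alpha/\alpha_i$ and shrink it onto a set of measure $\alpha_i$. By~\ref{S6}, the resulting graphon $B_i'$ has spectrum $\alpha\cdot\spec B_i$ and edge density $\alpha\min_jp_j$, and $\cutm(B_i,B_i')\le3(1-\alpha)$. If $\ct\ne\{K_2\}$, then all $p_i$ are equal by~\ref{A3} and~\ref{B3}, so $B_i'=B_i$. In every case, the graphons $B_i'$ have a common rational spectrum and agree on the density of each $F\in\ct$.

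Since each $\alpha_i$ is rational, we can split points so that all the $B_i'$ are defined on the same set $[N]$ and still vanish on the diagonal. Apply Lemma~\ref{lem:round} to each of them, with a common denominator $q$ so large that $\theta\le\eta$. By~\ref{S1}, the number $\norm{B_i'}_1-\norm{B_i'}_2^2$ does not depend on $i$. So the resulting graphs $G_i$ have the same rational multiset $\spec G_i$, and they agree on the density of each $F\in\ct$. Moreover,
\[
\cutm(U_i,G_i)\le 4\eta+18\eta/p\le\eps/2\;.
\]
Blow up these graphs to a common order $n_1$. They are now cospectral. Given $n\ge4n_1/\eps$, blow them up by a further factor of $\lfloor n/n_1\rfloor$ and add isolated vertices to reach order $n$. By~\ref{S6} this moves them by at most $\eps/2$. They remain cospectral, and they have equal homomorphism counts from each $F\in\ct$. Their adjacency eigenvalues are rational algebraic integers, hence integers. This settles the case of a finite family.

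Now suppose that the theorem fails for some $\eps$. Then there are families $\cu_j$ and orders $m_j\to\infty$ for which the required graphs do not exist. By compactness, we may assume that the closures of the families $\cu_j$ converge in the Hausdorff metric to a compact family $\cu$. As densities are continuous, $\cu$ satisfies the hypothesis of the theorem. Choose a finite $\eps/3$-net $U_1,\dots,U_k$ in $\cu$. For large $j$, each member of $\cu_j$ lies within $2\eps/3$ of some $U_i$. The finite case, applied with $\eps/3$, gives a contradiction.
\end{proof}

\subsection{Proofs of main lemmas}

We begin with Lemma~\ref{lem:model}. The following notion isolates the part of a graphon which is responsible for~\ref{A3}.

\begin{definition}
Kernels $W_1,\dots,W_k$ are \emph{aligned} if there are $m\ge0$, a symmetric $m\times m$ matrix $M$, and for each $i$ bounded orthonormal functions $q_{i,1},\dots,q_{i,m}$ and a kernel $R_i$, called the \emph{remainder}, such that
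\[
W_i=\sum_{a,b\in[m]}M_{ab}\,q_{i,a}\otimes q_{i,b}+R_i\qquad\text{and}\qquad T_{R_i}q_{i,a}=0\text{ for all }a\in[m]\;.
\]
If $\ct=\{K_2\}$, we require that $m=0$. For paths, we require that $m\ge1$ and $q_{i,1}=1$. For trees, we require that $m$ is a positive square and that the functions $q_{i,a}/\sqrt m$ are the indicators of the cells of a partition.
\end{definition}

If $\ct\neq\{K_2\}$, then aligned kernels agree on the density of each $F\in\ct$. For paths, this is because the path with $j$ edges has density $(M^j)_{11}$. For trees, it follows from Fact~\ref{fact:trees}.

\begin{claim}\label{cl:align}
In the setting of Lemma~\ref{lem:model}, there are $c\in(0,\eta)$, graphons $V_i$ with $\cutm(U_i,V_i)\le\eta/2$, and cospectral kernels $L_1,\dots,L_k$ with the following property.\begin{enumerate}[label=$(*)$]
\item For every $\gamma>0$ there are aligned graphons $W_i$, with values in $[2c,1-2c]$ and with remainders $R_i$, such that $\norm{W_i-V_i}_2<\gamma$ and $\norm{R_i-L_i}_2<\gamma$.
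\end{enumerate}
\end{claim}

\begin{proof}
Put $\vartheta=\eta/10$, and assume that all spaces are atomless. In the first two cases below, the graphons $V_i$ will themselves be aligned, with cospectral remainders $L_i$, and we take $W_i=V_i$.

\smallskip
\noindent\underline{Case 1: $\ct=\{K_2\}$.} We make the graphons positive by raising their largest eigenvalue, in the spirit of a theorem of Fiedler on matrices~\cite{Fiedler}. Let $U=U_i$. Since $U\ge0$, its largest eigenvalue is $\lambda=\norm{T_U}>0$, and there is a corresponding unit eigenfunction $f\ge0$. Put
\[
t=\vartheta\lambda^2,\qquad\mu=\lambda+t,\qquad K_0=U+t\,f\otimes f,\qquad h=\sum_{j\ge0}\mu^{-j-1}T_U^j1\;.
\]
Then $\spec K_0$ does not depend on $i$, and $\norm{K_0-U}_\infty\le\vartheta$ by~\ref{S3}. As $\mu h=1+T_Uh$, the function $h$ is bounded, and $h\ge1/\mu$.

Identify kernels with their operators. Let $X=h\otimes f-f\otimes h$ and $\ad K=XK-KX$. The operator $X$ is skew-symmetric, so
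\[
K_\varphi=e^{\varphi X}K_0e^{-\varphi X}=\sum_{j\ge0}\frac{\varphi^j}{j!}\ad^jK_0
\]
is cospectral with $K_0$. The series converges in $L^\infty$. For $u=\mu h-K_0h=1-t\langle f,h\rangle f$ we compute
\[
\ad K_0=u\otimes f+f\otimes u,\qquad \ad^2K_0=Xu\otimes f+u\otimes Xf+Xf\otimes u+f\otimes Xu\;,
\]
where $Xf=h-\langle f,h\rangle f$. Thus $\ad^2K_0(x,y)=h(x)+h(y)+O(f(x)+f(y))$. So there is a constant $C$ such that for all $\varphi\in(0,1)$,
\[
K_\varphi(x,y)\ge(t-C\varphi)f(x)f(y)+(\varphi-C\varphi^2)\big(f(x)+f(y)\big)+\varphi^2/\mu-C\varphi^3\;.
\]
For small $\varphi>0$ we get $K_\varphi\ge\varphi^2/(2\mu)$ and $\norm{K_\varphi-U}_\infty\le2\vartheta$. Put $V_i=K_\varphi/(1+3\vartheta)$. These graphons are cospectral and bounded away from $0$ and $1$, and $\norm{V_i-U_i}_\infty\le5\vartheta$.

\smallskip
In the other two cases we first replace $U_i$ by $(1-2\vartheta)U_i+\vartheta$, which takes values in $[\vartheta,1-\vartheta]$. The hypothesis is preserved, because the new density of $F$ is a linear combination of the old densities of subgraphs of $F$.

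\smallskip
\noindent\underline{Case 2: paths.} Let $U=U_i$ and write $U=p+d\otimes1+1\otimes d+K$, where $p$ is the edge density and $d=T_U1-p$. If $P$ is the orthogonal projection onto $1^\perp$, then $T_K=PT_UP$ and $d=PT_U1$. Expanding $P$ shows that the numbers $t(C_\ell,K)$ and $\langle d,T_K^jd\rangle$ are polynomials in the cycle and path densities of $U$. So $\spec K$ does not depend on $i$. Neither do the norms of the components $d_\lambda$ of $d$ in the eigenspaces of $T_K$, including the one for $\lambda=0$.

Choose $\xi>0$ with $40\sqrt\xi\le\vartheta$. Then choose $\beta>0$, the same for all $i$, such that $e=\sum_{0<|\lambda|<\beta}d_\lambda$ satisfies $\norm e_2^2\le\xi^3$. Consider the square-integrable function
\[
U^*=U-e\otimes1-1\otimes e\;.
\]
Let $Y$ be the span of $1$ and of those nonzero $d_\lambda$ for which $\lambda=0$ or $|\lambda|\ge\beta$. This finite-dimensional space is the smallest $T_{U^*}$-invariant space containing $1$. In the orthonormal basis formed by $1$ and the normalized $d_\lambda$, the matrix of $T_{U^*}|_Y$ does not depend on $i$. On $Y^\perp$ the operator $T_{U^*}$ equals $T_K$, so its nonzero spectrum there does not depend on $i$ either.

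The function $U^*$ need not be a graphon, and we repair this by a change of density. Take a set $X\subseteq\Omega$ of measure $\xi$ containing $\{|e|>\xi\}$. Let $E$ be the conditional expectation which averages a function over $X$ and leaves it unchanged elsewhere. Define $\rho>0$ on $X$ by $\rho^2=(\xi^2+e^2)/\int_X(\xi^2+e^2)$. Then $1/\rho\le\sqrt{2\xi}$ and $|e|/\rho\le\xi\sqrt{2\xi}$. Give $X$ the probability measure $\rho^2\,\mathrm d\pi$, and define $\Theta\colon L^2(\Omega)\to L^2(\Omega\times X\times\{\pm1\})$ by
\[
(\Theta f)(x,\omega,s)=(Ef)(x)+s\,\frac{(f-Ef)(\omega)}{\rho(\omega)}\;.
\]
This is an isometry, $\Theta1=1$, and $\norm{\Theta f-Ef}_\infty\le3\sqrt\xi\norm f_\infty$. Since $\norm{Ee}_\infty\le\xi$, we also have $\norm{\Theta e}_\infty\le2\xi$.

Let $V_i=(\Theta\otimes\Theta)U^*$ be the result of applying $\Theta$ in both variables. Then
\[
\norm{V_i-(E\otimes E)U}_\infty\le6\sqrt\xi+9\xi+4\xi\le\vartheta/2\;,
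\]
and $\norm{(E\otimes E)U-U}_1\le2\xi$. So $V_i$ takes values in $[\vartheta/2,1-\vartheta/2]$ and $\cutm(U,V_i)\le\vartheta$. Its operator is $\Theta T_{U^*}\Theta^*$. The space $\Theta Y$ is spanned by the functions $T_{V_i}^j1$, so it consists of bounded functions. Hence the graphons $V_i$ are aligned, and their remainders are cospectral.

\smallskip
\noindent\underline{Case 3: trees.} As in~\cite{HH}, we discretize the common quotient. Take $S$ and $\psi_i$ from Theorem~\ref{thm:GR}, with $X=[0,1]$. Put $V_i=U_i$ and $L_i=U_i-S^{\psi_i}$. The operator $T_{L_i}$ annihilates all functions of $\psi_i$, so the kernels $L_i$ are cospectral by~\ref{S5}.

Let $m$ be a square, and divide $[0,1]$ into $m$ equal intervals. Let $S_m$ be obtained by averaging $S$ over products of these intervals, and let $D_m$ be the indicator of $\{|S-S_m|\le\vartheta/2\}$. Put
\[
R_i=D_m^{\psi_i}L_i\qquad\text{and}\qquad W_i=S_m^{\psi_i}+R_i\;.
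\]
Then $W_i$ takes values in $[\vartheta/2,1-\vartheta/2]$. The conditional expectation of $R_i(x,y)$ given $x$ and $\psi_i(y)$ is still zero. So the graphons $W_i$ are aligned, the cells being the preimages of the intervals. As $m\to\infty$ we have $S_m\to S$ in $L^2$. Hence $R_i\to L_i$ and $W_i\to V_i$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Take $c$, $V_i$ and $L_i$ from Claim~\ref{cl:align}, and let $\delta>0$. Choose $\beta>0$ with $\pm\beta\notin\spec L_1$ such that the eigenvalues of $L_1$ of modulus less than $\beta$ form a multiset of norm less than $\delta$. Let $\lambda_1,\dots,\lambda_r$ be the other eigenvalues. Apply $(*)$ with a small $\gamma$, to be fixed below.

First we pass to a finite set. Fix $i$ and omit it from the notation. Take a refining sequence of partitions into $N$ cells of equal measure which generates the sigma-algebra. For trees, let $N=4^jm$ and start from the partition given by the functions $q_a$. Otherwise let $N=4^j$. Denote averaging over cells by a bar, and let $j\to\infty$.

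The functions $\bar q_a$ are uniformly bounded and converge to $q_a$ in $L^2$. So their Gram--Schmidt orthonormalization $q'_a$ satisfies $\norm{q'_a-\bar q_a}_\infty\to0$. As $T_Rq_a=0$, we also have
\[
\norm{T_{\bar R}\bar q_a}_\infty\le\norm R_\infty\norm{\bar q_a-q_a}_1\to0\;.
\]
Let $P$ be the orthogonal projection onto the span of the $q'_a$, and let $R'$ be the kernel of $(I-P)T_{\bar R}(I-P)$. The kernel of $P$ stays bounded, so $\norm{R'-\bar R}_\infty\to0$. Thus $W'=\sum_{a,b}M_{ab}q_a'\otimes q_b'+R'$ satisfies $\norm{W'-\bar W}_\infty\to0$. For paths we have $q'_1=1$, and for trees we have $q'_a=q_a$. So we may assume that the aligned graphons $W_i$ in $(*)$ are step functions, with values in $[\frac32c,1-\frac32c]$. We view them as graphons on $[N]$, where $N$ is a square.

Next we match the large eigenvalues. By~\ref{S1} and~\ref{S2}, for small $\gamma$ each $R_i$ has exactly $r$ eigenvalues of modulus greater than $\beta$, and its other eigenvalues form a multiset of norm less than $\delta$. The $r$ large eigenvalues tend to $\lambda_1,\dots,\lambda_r$ as $\gamma\to0$. Their unit eigenfunctions are also eigenfunctions of $W_i$, so by~\ref{S3} they are bounded by $1/\beta$. Replacing these eigenvalues by $\lambda_1,\dots,\lambda_r$ therefore changes $W_i$ by $o(1)$ in $L^\infty$ as $\gamma\to0$. Fix $\gamma$ so small that, after this replacement, $W_i$ takes values in $(c,1-c)$ and $\cutm(U_i,W_i)<\eta$.

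Finally we make everything rational. Complete $q_{i,1},\dots,q_{i,m}$ to an orthonormal basis of $L^2([N])$ by eigenfunctions of $R_i$. Then
\[
W_i=\sum_{a,b\le m}M_{ab}\,q_{i,a}\otimes q_{i,b}+\sum_{a>m}\mu_{i,a}\,q_{i,a}\otimes q_{i,a}\;,
\]
where $\mu_{i,m+j}=\lambda_j$ for $j\in[r]$. Since $\sqrt N$ is rational, Fact~\ref{fact:rational} lets us replace each basis by a nearby orthonormal basis of rational functions, keeping those members which are already rational. Replace $M$ by a nearby rational symmetric matrix with rational eigenvalues. Replace the $\mu_{i,a}$ by nearby rational numbers, making the same choice for all $i$ when $a\le m+r$. The resulting kernels $A_i$ are aligned, which gives~\ref{A3}. If the changes are small enough, then the $A_i$ take values in $[c,1-c]$ and satisfy~\ref{A1} and~\ref{A2}.
\end{proof}

We turn to Lemma~\ref{lem:tails}. Call a finite multiset of rational numbers \emph{balanced} if, after adding zeros, it can be split into quadruples each of which has sum zero.

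\begin{claim}\label{cl:split}
Let $\tau$ be a finite multiset of rational numbers with sum zero. Then there are balanced multisets $\tau^-$ and $\tau^+$ with $\tau\uplus\tau^-=\tau^+$ and $\norm{\tau^+}\le2\norm\tau$.
\end{claim}
\begin{proof}
By scaling, we may assume that $\tau$ consists of integers. We use induction on $\norm\tau^2$. If all elements are $\pm1$, then $\tau$ is itself balanced. Otherwise take $a\in\tau$ with $|a|\ge2$, and put $x=\lfloor a/2\rfloor$ and $y=\lceil a/2\rceil$. Then $x/y\in[\frac12,2]$, so $xy>0$ and $a^2+x^2+y^2\le7xy$.

Let $\nu$ arise from $\tau$ by replacing $a$ with $x$ and $y$. Then $\norm\nu^2=\norm\tau^2-2xy$, so the induction hypothesis applies to $\nu$. Put
\[
\tau^-=\nu^-\uplus\{x,-x,y,-y\}\qquad\text{and}\qquad\tau^+=\nu^+\uplus\{a,-x,-y\}\;.
\]
These multisets are balanced and satisfy $\tau\uplus\tau^-=\tau^+$. Moreover, $\norm{\tau^+}^2\le4\norm\nu^2+7xy\le4\norm\tau^2$.
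\end{proof}

\begin{claim}\label{cl:pack}
Let $\rho$ be a balanced multiset. Then there are a finite set $\Lambda$ and a rational kernel $Z$ on $[4]\times\Lambda$ with $\spec Z=\rho$ and $\norm Z_\infty\le6\norm\rho$. Moreover, $Z((a,\omega),(b,\omega'))$ vanishes for $a=b$ and has mean zero over $\omega'$.
\end{claim}
\begin{proof}
We may assume that $\rho$ is nonempty. Split it into nonzero quadruples $\nu_1,\dots,\nu_r$ of sum zero. Let $H$ be a Hadamard matrix of order $4$, and put $M_t=\frac14H\operatorname{diag}(\nu_t)H^{\mathsf T}$. This is a rational symmetric matrix with eigenvalues $\nu_t$. Its diagonal is zero, and its entries have modulus at most $\norm{\nu_t}/2$.

Let $h_t\ge0$ be the least integer with $3^{h_t}\ge\norm\rho/\norm{\nu_t}$. Then $\sum_t9^{-h_t}\le1$. By Fact~\ref{fact:kraft} there are words $(x_t,y_t)\in\F_3^{h_t}\times\F_3^{h_t}$ over the alphabet $\F_3^2$, none of which is a prefix of another. Put
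\[
(w_{t,1},w_{t,2},w_{t,3},w_{t,4})=(x_t,\;y_t,\;x_t+y_t,\;x_t-y_t)\;.
\]
Let $h=\max_th_t$ and $\Lambda=\F_3^h\times\{\pm1\}^r$. Define $g_{t,a}(b,z,\epsilon)$ to be $\epsilon_t$ if $b=a$ and $w_{t,a}$ is a prefix of $z$, and to be $0$ otherwise. These functions on $[4]\times\Lambda$ are pairwise orthogonal, have mean zero over $\epsilon$, and satisfy $\norm{g_{t,a}}_2^2=3^{-h_t}/4$. Hence
\[
Z=\sum_{t\in[r]}4\cdot3^{h_t}\sum_{a\neq b}M_t(a,b)\,g_{t,a}\otimes g_{t,b}
\]
has spectrum $\rho$, and only the bound on $\norm Z_\infty$ remains to be checked.

Consider points $(a,z,\epsilon)$ and $(b,z',\epsilon')$ with $a\ne b$. Any two of the linear forms $x,y,x+y,x-y$ are independent over $\F_3$. So there is a unique $(x,y)\in\F_3^h\times\F_3^h$ at which the $a$-th form equals $z$ and the $b$-th form equals $z'$. The $t$-th term of $Z$ vanishes at our pair of points unless $(x_t,y_t)$ is a prefix of $(x,y)$. This happens for at most one $t$, and that term has modulus at most $2\cdot3^{h_t}\norm{\nu_t}\le6\norm\rho$.
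\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
Let the graphons $A_i$ be defined on $[N]$. Define $A_i'$ on $[N]\times[s]$ by $A_i'((x,j),(y,j'))=A_i(x,y)\one[j\ne j']$. Each eigenvalue $\lambda$ of $A_i$ gives rise to the eigenvalue $(1-1/s)\lambda$ of $A_i'$ and to $s-1$ copies of $-\lambda/s$. So $\spec A_i'=\sigma'\uplus\nu_i$, where $\sigma'$ does not depend on $i$, the sum of $\nu_i$ is zero, and $\norm{\nu_i}\le\delta$.

Apply Claim~\ref{cl:split} to each $\nu_i$, and put
\[
\rho_i=\nu_i^-\uplus\biguplus_{l\neq i}\nu_l^+\;.
\]
This multiset is balanced and $\norm{\rho_i}\le2\sqrt k\,\delta=c/6$. Claim~\ref{cl:pack} gives a kernel $Z_i$ on $[4]\times\Lambda_i$ with spectrum $\rho_i$ and $\norm{Z_i}_\infty\le c$. View it as a kernel on $[N]\times[s]\times\Lambda_i$ by reducing the second coordinate modulo $4$, and put $B_i=A_i'+Z_i$.

Where the second coordinates agree, both summands vanish. Elsewhere $A'_i$ takes values in $[c,1-c]$. So $B_i$ is a rational graphon which vanishes on the diagonal. We have $\norm{B_i-A_i}_1\le c+1/s$, which gives~\ref{B1}. By~\ref{S5},
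\[
\spec B_i=\sigma'\uplus\nu_i\uplus\rho_i=\sigma'\uplus\biguplus_{l\in[k]}\nu_l^+\;,
\]
which gives~\ref{B2}. Finally, \ref{B3} follows from Fact~\ref{fact:trees}.
\end{proof}

The bipartite graphs in the next proof are biregular and have only one nonzero singular value besides the trivial one. Such structures are known as $1\frac12$-designs~\cite{Neumaier}. We need this singular value to be the same for all densities.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $a\in(0,1)$ be a multiple of $1/q$, and put $r=(q-1)q^2a(1-a)\in\N$. Let $X=[q]^r$ and $Y=[r]\times\binom{[q]}{aq}$. Call $x\in X$ and $(t,S)\in Y$ \emph{incident} if $x_t\in S$. The function $R(x,(t,S))=\one[x_t\in S]-a$ has mean zero in each variable, and
\[
\frac1{|Y|}\sum_{y\in Y}R(x,y)R(x',y)=\frac{a(1-a)}{r(q-1)}\sum_{t\in[r]}\big(q\one[x_t=x'_t]-1\big)\;.
\]
The last sum is the kernel of an orthogonal projection of rank $r(q-1)$ in $L^2(X)$. So the operator of $R$ has exactly $r(q-1)=q^2(q-1)^2a(1-a)$ nonzero singular values, all equal to $1/(q(q-1))$.

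For each pair $i<j$ with $0<B(i,j)<1$, take such sets $X_{ij}$ and $Y_{ij}$ for $a=B(i,j)$. Let $\Lambda$ be the product of all these sets, and let $V(G)=[N]\times\Lambda$. For such a pair, join $(i,\omega)$ to $(j,\omega')$ if the $X_{ij}$-coordinate of $\omega$ is incident with the $Y_{ij}$-coordinate of $\omega'$. Whenever $B(i,j)=1$, join $\{i\}\times\Lambda$ completely to $\{j\}\times\Lambda$. There are no other edges.

As a graphon, $G$ equals $B+\sum R_{ij}$, where $R_{ij}$ is the kernel given by the function $R$ for the pair $i<j$. The range of $T_{R_{ij}}$ lies in the span of the mean-zero functions of the $X_{ij}$-coordinate on $\{i\}\times\Lambda$ and the mean-zero functions of the $Y_{ij}$-coordinate on $\{j\}\times\Lambda$. These ranges are orthogonal to each other and to all functions of the first coordinate. The spectrum of $R_{ij}$ consists of $\theta$ and $-\theta$, each with multiplicity $q^2(q-1)^2B(i,j)(1-B(i,j))$. Summing over $i<j$ and using~\ref{S5} gives~\ref{G2}. We also get $\norm{T_{G-B}}\le\theta$, so~\ref{G1} follows from~\ref{S4}. Fact~\ref{fact:trees} gives~\ref{G3}.
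\end{proof}

\section{Regular case and further consequences}\label{sec:regular}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By passing to a finite net, we may assume that $\cu$ is finite. The degree of a regular graphon is its largest eigenvalue, so the members of $\cu$ have the same path densities. Follow the proof of Theorem~\ref{thm:main} for paths. In Case~2 of Claim~\ref{cl:align} we have $d=0$, and so $m=1$. Hence the graphons $A_i$ are regular.

A graphon is regular exactly when the density of the two-edge path is the square of the edge density. By~\ref{B3} and~\ref{G3}, the graphs $G_i$ are therefore regular. If $n_1$ divides $n$, then no isolated vertices are added.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For~\ref{cor:a}, note that $|\lambda^\ell-\mu^\ell|\le\ell|\lambda-\mu|(\lambda^2+\mu^2)$ for $\lambda,\mu\in[-1,1]$ and $\ell\ge3$. So the hypothesis gives $|t(C_\ell,G)-t(C_\ell,G')|\le2\ell\delta$. A sequence of counterexamples with $\delta\to0$ and $n\to\infty$ would thus have a subsequence converging to a pair of cospectral graphons of the same edge density. Theorem~\ref{thm:main}, applied to this pair with $\eps/2$, gives a contradiction.

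In~\ref{cor:b}, the condition is sufficient because the polynomials in question agree on cospectral graphs. Conversely, suppose that the maximum tends to $0$. By Theorem~\ref{thm:main}, the value $f(U)$ depends only on the point $(t(K_2,U),t(C_3,U),t(C_4,U),\dots)$. By compactness it depends on this point continuously, and the Stone--Weierstrass theorem applies.

In~\ref{cor:c}, the Seidel spectrum of a graph $G$ determines the numbers $t(C_\ell,1-2G)$, so necessity follows from~\ref{S1}. For the converse, define
\[
\widetilde U((x,s),(y,s'))=\tfrac12+ss'\big(U(x,y)-\tfrac12\big)\qquad\text{for }s,s'\in\{\pm1\}\;,
\]
and define $\widetilde W$ likewise. These graphons are regular of degree $\frac12$ and cospectral. By Theorem~\ref{thm:regular} they are limits of cospectral regular graphs of growing even order, and such graphs have cospectral Seidel matrices.

Represent $\widetilde U$ and $\widetilde W$ on $[0,1]$ so that $s=-1$ on the second half. By~\cite[Theorem~11.59]{LovaszBook}, we can order the vertices of our graphs so that the convergence holds in the cut norm. Now exchange edges and non-edges between the two halves of each vertex set. This conjugates each Seidel matrix by a diagonal matrix of signs, and the new graphs converge to $U$ and $W$.
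\end{proof}

\section{Quantum case}\label{sec:quantum}

We use a continuous version of the construction of quantum isomorphic graphs from linear systems~\cite{AMR}. The group solutions defined next are modelled on the solution groups of~\cite{CLS}.

\begin{definition}
A \emph{system} consists of a finite set of \emph{letters} and a finite set of \emph{rules} $(x,y,z,b)$, where $x,y,z$ are letters and $b\in\{0,1\}$.

A \emph{group solution} assigns to the letters elements of a group with a central element $J$ of order $2$, so that $xy=yx=J^bz$ for each rule.

For $\kappa>0$, a \emph{$\kappa$-solution} assigns to the letters unitary elements of a nonzero unital $C^*$-algebra, so that for each rule $xy=yx=\zeta z$ for some scalar $\zeta$ with $|\zeta-(-1)^b|\le\kappa$. It is \emph{periodic} if each letter has a positive power which is a scalar.
\end{definition}

Theorem~\ref{thm:quantum} follows at once from the next two lemmas.

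\begin{lemma}\label{lem:encode}
For every system there are graphons $U_0$ and $U_1$ for which the following hold.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} If the system has a group solution, then $t(F,U_0)=t(F,U_1)$ for every planar graph $F$.
\item\label{Q2} If there are quantum isomorphic graphs $G_n$ and $H_n$ with $\cutm(U_0,G_n)\to0$ and $\cutm(U_1,H_n)\to0$, then the system has a periodic $\kappa$-solution for every $\kappa>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:system}
There is a system which has a group solution but, for some $\kappa>0$, has no periodic $\kappa$-solution.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:encode}]
Let $\mathbb T$ be the complex unit circle. Our space consists of three copies $C_{e,1},C_{e,2},C_{e,3}$ of $\mathbb T$ for each letter $e$, and one copy $D_r$ of $\mathbb T^2$ for each rule $r$. Let $M$ be the number of these \emph{parts}, and give each of them Haar measure of total mass $1/M$.

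Let $\chi_{e,j}$ be the identity function on $C_{e,j}$. For $o\in\{0,1\}$ and a rule $r=(e_1,e_2,e_3,b)$, define functions of $(w_1,w_2)\in D_r$ by
\[
\psi^o_{r,1}=w_1,\qquad\psi^o_{r,2}=w_2,\qquad\psi^o_{r,3}=(-1)^{ob}w_1w_2\;.
\]
To \emph{link} a function $f$ on a part $P$ with a function $g$ on another part $P'$ means to set
\[
U_o(x,y)=U_o(y,x)=\tfrac12+\tfrac14f(x)\overline{g(y)}+\tfrac14\overline{f(x)}g(y)\qquad\text{for }x\in P,\ y\in P'\;.
\]
For each letter $e$, link $\chi_{e,1}$ with $\chi_{e,2}$, link $\chi_{e,2}$ with $\chi_{e,3}$, and link $\chi_{e,3}$ with $\mathrm i\chi_{e,1}$. We say that these links \emph{carry} $e$. For each rule $r=(e_1,e_2,e_3,b)$ and each $j\in[3]$, link $\psi^o_{r,j}$ with $\chi_{e_j,j}$. This link carries $e_j$. Set $U_o=0$ between all other pairs of distinct parts. Inside each part let $U_o$ be a constant which does not depend on $o$. The degree is then constant on each part, and we choose the constants so that distinct parts have distinct degrees.

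\smallskip
To prove~\ref{Q1}, we follow the planarity argument of Arkhipov~\cite{Arkhipov}. Expand $t(F,U_o)$ by choosing a part for each vertex of $F$, and one of the three summands above for each edge which lies over a link. Fix such a choice. Suppose that an edge $vv'$ lies over a link carrying $e$. Label the arc from $v$ to $v'$ by $e$ if the chosen summand contains the linked function at $v$, and by $e^{-1}$ if it contains its conjugate. Label all other arcs by $1$. Opposite arcs get inverse labels. We read the labels in the given group solution.

Our term vanishes for both values of $o$ unless two conditions hold. At each vertex placed in some $C_{e,j}$, the total exponent of $\chi_{e,j}$ must be zero. At each vertex $v$ placed in some $D_r$, the total exponents of $\psi^o_{r,1},\psi^o_{r,2},\psi^o_{r,3}$ must be $m,m,-m$ for some $m\in\Z$. Put $s_v=0$ in the first case and $s_v=bm$ in the second. The terms for $o=0$ and $o=1$ then differ by the factor $(-1)^{\sum_vs_v}$. Also, the labels leaving $v$ commute, and their product is $J^{s_v}$.

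Draw $F$ in the plane, and consider at each vertex the clockwise product of the outgoing labels. Contracting an edge between distinct vertices multiplies the two products, as they are central. Contracting a spanning forest leaves only noncrossing loops, and their labels cancel, starting from a loop whose ends are consecutive. Hence $J^{\sum_vs_v}=1$. So $\sum_vs_v$ is even, which proves~\ref{Q1}.

\smallskip
We turn to~\ref{Q2}, and work with complex functions. Let $T_{P,P'}=\one_PT_{U_o}\one_{P'}$ be the \emph{block} of the parts $P$ and $P'$. If $f$ on $P$ is linked with $g$ on $P'$, then $4M\,T_{P,P'}$ maps $g$, $\bar g$, $\one_{P'}$ to $f$, $\bar f$, $2\cdot\one_P$ respectively, and it vanishes on their orthogonal complement. Put
\[
Y_e=(4M)^3\,T_{C_{e,1},C_{e,3}}T_{C_{e,3},C_{e,2}}T_{C_{e,2},C_{e,1}}\qquad\text{and}\qquad X_e=\frac{Y_e-Y_e^*}{2\mathrm i}\;.
\]
The self-adjoint operator $X_e$ has rank two, with $X_e\chi_{e,1}=\chi_{e,1}$ and $X_e\overline{\chi_{e,1}}=-\overline{\chi_{e,1}}$. For a rule $r=(e_1,e_2,e_3,b)$ and $j\in[3]$, let $S_{r,j}$ be $(4M)^j$ times the product of the blocks along the route $C_{e_j,1},\dots,C_{e_j,j},D_r$. Then $S_{r,j}\chi_{e_j,1}=\psi^o_{r,j}$.

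Represent $G=G_n$ and $H=H_n$ on our space so that they converge to $U_0$ and $U_1$ in the cut norm. By~\ref{S4} they converge in the operator norm, and their degree functions converge in $L^2$. For a part $P$, let $P^G$ be the set of vertices of $G$ whose normalized degree is closer to the degree of $P$ than to that of any other part. The measure of $P\triangle P^G$ tends to $0$. So the blocks of $G$ defined by these sets converge in the operator norm to those of $U_0$, and so do the operators $X_e^G$ and $S_{r,j}^G$ built from them. The same holds for $H$ and $U_1$.

For large $n$, the operator $X_e^G$ therefore has exactly one eigenvalue greater than $\frac12$, counted with multiplicity. We can choose a corresponding eigenfunction $f_e$ with $\norm{f_e}_2=\norm{\chi_{e,1}}_2$ so that $f_e\to\chi_{e,1}$ in $L^2$. Define $f_e'$ in the same way for $H$.

Take $\Phi$ as in Section~\ref{ssec:qi}. By~\eqref{eq:Phi}, it maps the degree function of $G$ to that of $H$. Being a unital homomorphism, it maps $\one_{P^G}$ to $\one_{P^H}$. So it intertwines the blocks of $G$ with those of $H$. Hence it intertwines $X_e^G$ with $X_e^H$, and also their spectral projections. It follows that $\Phi f_e=f_e'\,x_e$ for some $x_e\in\mathcal A$.

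Applying the second identity in~\eqref{eq:Phi} to $\bar f_ef_e$ and to $f_e\bar f_e$ shows that $x_e$ is unitary. The functions $f_e,f_e^2,\dots$ are nonzero and lie in a finite-dimensional space, so $\int f_e^m\bar f_e^{\,l}\ne0$ for some $m>l\ge1$. The same identity gives
\[
\int f_e^m\bar f_e^{\,l}=x_e^{m-l}\int (f'_e)^m\overline{(f'_e)^l}\;,
\]
so $x_e^{m-l}$ is a scalar.

Finally, consider a rule $r=(e_1,e_2,e_3,b)$. Put $g_j=S^G_{r,j}f_{e_j}$ and $g_j'=S^H_{r,j}f'_{e_j}$, so that $\Phi g_j=g'_jx_{e_j}$. By~\ref{S3} these functions are uniformly bounded, and they converge in $L^2$ to $\psi^0_{r,j}$ and $\psi^1_{r,j}$. Hence $I=\int g_1g_2\overline{g_3}$ tends to $1/M$, and $I'=\int g'_1g'_2\overline{g'_3}$ tends to $(-1)^b/M$. Applying~\eqref{eq:Phi} to $g_1g_2\overline{g_3}=g_2g_1\overline{g_3}$ gives
\[
x_{e_1}x_{e_2}=x_{e_2}x_{e_1}=(I/I')\,x_{e_3}\;.
\]
For large $n$, the elements $x_e$ thus form a periodic $\kappa$-solution.
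\end{proof}

In the last proof we encode identities between noncommuting elements by rules. This is in the spirit of Slofstra's embedding theorem for solution groups generated by involutions~\cite{Slofstra}. Our letters must be allowed infinite order, and so we encode families of identities between their $n$-th powers. Such families appear in the presentations of Bestvina--Brady groups given by Dicks and Leary~\cite{DL}, which suggested our construction.

\begin{proof}[Proof of Lemma~\ref{lem:system}]
We build the system together with a group solution. We repeatedly enlarge a group $\Gamma$, keeping $J$ central, introduce letters which name elements of $\Gamma$, and add rules which hold in $\Gamma$.

A \emph{sequence} is a family $(g_n)_{n\in\Z}$ in $\Gamma$ with $g_0=1$. Sequences are multiplied and inverted termwise. Write $(\alpha:\beta)$ for the sequence $(\alpha^n\beta^{-n})_{n\in\Z}$. A sequence, or a set of sequences, is \emph{free} if its terms with $n\neq0$ freely generate a free subgroup.

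We can always adjoin a \emph{fresh} sequence $v$. For this, let $F$ be the free group on symbols $v_n$ with $n\ne0$, and amalgamate $\Gamma$ with $\langle J\rangle\times F$ over $\langle J\rangle$. If $g$ and $y$ are sequences in the old group and $y$ is free, then $vg$ and $\{vg,y\}$ are free. Indeed, a free subgroup does not contain $J$, and $v_n\mapsto v_ng_n$ defines an automorphism of the free product $(\Gamma/\langle J\rangle)*F$.

Let $w_n$ and $w'_n$ be products of powers of letters and of $J$, where each exponent is a fixed integer multiple of $n$. We call the identity $w=w'$ \emph{forced} if in every $\kappa$-solution, with $J$ read as $-1$, there is a scalar $\zeta=1+O(\kappa)$ such that $w_n=\zeta^nw_n'$ for all $n\in\Z$. Here the implicit constant may depend on the system.

For example, let $\alpha$ be a letter. The rules $(\alpha,\alpha,\alpha_2,0)$ and $(\alpha_2,\alpha,\alpha_3,0)$ force $\alpha_3^n=\alpha^{3n}$. If $\iota$ names the identity, then $(\iota,\iota,\iota,0)$ and $(\alpha,\iota,\alpha_*,1)$ force $\alpha_*^n=J^n\alpha^n$. So we may treat $\alpha^3$ and $J\alpha$ as letters.

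\begin{claim}\label{cl:rep}
If $g$ is free, then $g=(\alpha:\beta)$ in some enlargement of $\Gamma$. If $\{g,h\}$ is free, then $g=(\alpha:\beta)$ and $h=(\beta:\gamma)$ in some enlargement of $\Gamma$.
\end{claim}
\begin{proof}
We prove the second statement; the first is obtained by omitting $h$. Put $k=gh$. Then $\{g,k\}$ is free, and we let $F$ be the subgroup it generates. The assignment
\[
\theta(g_n)=g_{n+1}g_1^{-1},\qquad\theta(k_n)=k_{n+1}k_1^{-1}
\]
defines an automorphism of $F$. Its inverse is given by $g_n\mapsto g_{n-1}g_{-1}^{-1}$ and $k_n\mapsto k_{n-1}k_{-1}^{-1}$. Extend $\theta$ to $F\times\langle J\rangle$ by fixing $J$, and take $\alpha$ from Theorem~\ref{thm:hnn}. Put $\beta=g_1^{-1}\alpha$ and $\gamma=k_1^{-1}\alpha$. Then $\alpha g_n\beta^{-1}=g_{n+1}$ for all $n$, so $g=(\alpha:\beta)$. Likewise $k=(\alpha:\gamma)$, and hence $h=(\beta:\gamma)$.
\end{proof}

\begin{claim}\label{cl:link}
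Let $\alpha,\beta,\alpha',\beta'$ be letters such that $(\alpha:\beta)$ and $(\alpha':\beta')$ are the same free sequence $g$. Then we can enlarge $\Gamma$ and the system so that $(\alpha:\beta)=(\alpha':\beta')$ is forced.
\end{claim}
\begin{proof}
Let $F$ be the free group generated by $g$. Both $\alpha$ and $\alpha'$ act on $F$ by conjugation as the automorphism $\theta\colon g_n\mapsto g_{n+1}g_1^{-1}$. So every element of $C=\langle\alpha,\alpha',J\rangle$ acts as a power of $\theta$. For $j\ne0$ we have $\theta^j(g_j)=g_{2j}g_j^{-1}$, so $\theta^j$ is not inner. As $F$ has trivial centre, we get $F\cap C=\{1\}$. Thus $FC$ is a semidirect product, and $fx\mapsto\theta(f)x$, for $f\in F$ and $x\in C$, is an automorphism of it.

Theorem~\ref{thm:hnn} provides an element $\alpha''$ which acts on $F$ as $\theta$ and commutes with $C$. Put $\beta''=g_1^{-1}\alpha''$ and $z=\alpha^{-1}\alpha''$. Then $z$ commutes with $F$ and with $\alpha$, hence also with $\beta=g_1^{-1}\alpha$. So the rules $(\alpha,z,\alpha'',0)$ and $(\beta,z,\beta'',0)$ hold. They force $(\alpha:\beta)=(\alpha'':\beta'')$, because the powers of $z$ cancel. In the same way we force $(\alpha':\beta')=(\alpha'':\beta'')$.
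\end{proof}

\begin{claim}\label{cl:force}
Let $y^{(1)},\dots,y^{(l)}$ be sequences, each of which is free and is given by a pair of letters. Suppose that $y_n^{(1)}\cdots y_n^{(l)}=J^{bn}$ for all $n$. Then we can enlarge $\Gamma$ and the system so that this identity is forced.
\end{claim}
\begin{proof}
Adjoin a fresh sequence $v$, and put $s^{(j)}=vy^{(1)}\cdots y^{(j)}$ for $0\le j\le l$. Each $s^{(j)}$ is free, and so is each set $\{s^{(j-1)},y^{(j)}\}$. Claim~\ref{cl:rep} gives letters with $s^{(j-1)}=(\alpha_j:\beta_j)$ and $y^{(j)}=(\beta_j:\gamma_j)$. Use Claim~\ref{cl:link} to force $(\beta_j:\gamma_j)$ to equal the given expression for $y^{(j)}$. Use it also to force
\[
(\alpha_j:\gamma_j)=(\alpha_{j+1}:\beta_{j+1})\text{ for }j<l,\qquad\text{and}\qquad(\alpha_l:\gamma_l)=(J^b\alpha_1:\beta_1)\;.
\]
The identity $(\alpha_j:\beta_j)(\beta_j:\gamma_j)=(\alpha_j:\gamma_j)$ holds in every group. Combining all these identities and cancelling $(\alpha_1:\beta_1)$ proves the claim.
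\end{proof}

We can now define the system. Start with the group $\Gamma$ of signed permutation operators on $\ell^2(\Z)$, with $J=-1$. For $n\ne0$, let $\nu(n)$ be the exponent of $3$ in $n$, and let $x_n$ be the shift by $2^{\nu(n)}$. Put $x_0=1$. For odd $n$, let $y_n$ multiply the $m$-th coordinate by $(-1)^{\lfloor m/2^{\nu(n)}\rfloor}$. For even $n$, put $y_n=1$. Then for all $n\in\Z$,
\begin{equation}\label{eq:three}
x_{3n}=x_n^2,\qquad y_n^2=1,\qquad x_ny_n=J^ny_nx_n\;.
\end{equation}
Adjoin a fresh sequence $v$, and write $x=v^{-1}\cdot vx$ and $y=v^{-1}\cdot vy$. By Claim~\ref{cl:rep}, we may assume that each of the free sequences $v$, $vx$ and $vy$ is given by a pair of letters. If $(\alpha:\beta)$ is free, then so are its inverse $(\beta:\alpha)$ and its subsequence $(\alpha^3:\beta^3)$. So Claim~\ref{cl:force} applies to each identity in~\eqref{eq:three}, and we force all three. The resulting finite system has a group solution by construction.

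Suppose that it has a periodic $\kappa$-solution. Evaluate in it the words in the letters which express $x_n$ and $y_n$, and call the results $X_n$ and $Y_n$. Write $\sim$ for equality up to a scalar factor. Then for all $n\in\Z$,
\[
X_{3n}\sim X_n^2,\qquad Y_n^2\sim1,\qquad X_nY_n=\omega^nY_nX_n\;,
\]
where $\omega=-1+O(\kappa)$. As $Y_1^2$ commutes with $X_1$, we have $\omega^2=1$. So $\omega=-1$ if $\kappa$ is small enough.

By periodicity, there is $N\in\N$ such that $X_n\sim X_{n'}$ whenever $n\equiv n'\pmod N$. Choose $j\ge0$ and $m\ge1$ with $3^j\equiv3^{j+m}\pmod N$, and put $n=3^j$. Then
\[
X_n\sim X_{3^mn}\sim X_n^{2^m}\;.
\]
Since $n$ is odd, the left-hand side anticommutes with $Y_n$, while the right-hand side commutes with $Y_n$. This is a contradiction.
\end{proof}

\end{document}
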